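\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\ptd}[1]{{}^{p}\!\tau_{\leq #1}}
\newcommand{\ptg}[1]{{}^{p}\!\tau_{> #1}}
\newcommand{\pD}{{}^{p}\!D}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\IH}{I\!H}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\mo}{\mathscr{X}}
\newcommand{\V}{\mathcal{V}}

\title[Local constancy of the perverse filtration, by duality]
{Local constancy of the perverse filtration for the Hitchin morphism, by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of de Cataldo and Maulik that the
perverse Leray filtrations of a family of Hitchin morphisms form local
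systems. The filtration is semicontinuous, both in cohomology and in
cohomology with compact supports, and duality then forces it to be
constant. This argument needs neither vanishing cycles nor the
decomposition theorem, and it allows any field of coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Consider a proper morphism $f:X\to Y$ of varieties over a base $S$, and a
constructible complex $F$ on $X$. If the pair $(X,F)$ is topologically
locally trivial over $S$, then the groups $H^\bullet(X_s,F_s)$ form local
systems. Their perverse Leray filtrations, however, are defined by the
morphisms $f_s:X_s\to Y_s$, whose topology may change with $s$. In this
note we use duality to obtain a criterion (Theorem \ref{crit}) for these
filtrations not to jump, and we apply it to Higgs bundles.

\subsection{The statement for the Hitchin morphism}\label{statement}$\;$

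Fix a reductive group $G$, a connected quasi-projective variety $S$, and a
smooth projective family $\mo\to S$ with connected fibers. We write
$M=M_D(\mo/S,G)$ for the relative Dolbeault moduli space and $h:M\to\V$
for its Hitchin morphism; see \S\ref{dolb}. By non-Abelian Hodge theory,
$M$ is a topological fiber bundle over $S$. Hence the intersection
cohomology groups $\IH^\bullet(M_s)$, with coefficients in a field $\Bbbk$,
are the stalks of local systems $\IH^\bullet_D(\mo/S,G)$.

For $\Bbbk=\mathbb Q$, the next two statements are due to M.A. de Cataldo
and D. Maulik \cite[Theorems 1.1.1 and 1.1.2]{dcm}.

\begin{tm}\label{main} {\rm ({\bf Local constancy})}
For all $k$ and $d$, the steps $P_k\IH^d(M_s)$ of the perverse Leray
filtrations for the morphisms $h_s$, $s\in S$, are the stalks of a locally
constant subsheaf of $\IH^d_D(\mo/S,G)$.
\end{tm}

\begin{tm}\label{spec} {\rm ({\bf Specialization})}
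Suppose that $S$ is a nonsingular curve, and let $s,t$ be any two points
of an open disk $\Delta\subseteq S$. Then both restriction maps
\[
\IH^\bullet(M_s)\longleftarrow \IH^\bullet(M_\Delta)
\longrightarrow \IH^\bullet(M_t)
\]
are bijective, and the resulting specialization map
$\IH^\bullet(M_s)\to\IH^\bullet(M_t)$ identifies the two perverse Leray
filtrations. In particular, $\dim{\rm Gr}^P_k\IH^d(M_s)$ is a constant
function of $s\in S$.
\end{tm}

Here is the argument. Near a point $s$, view the spaces
$P(t)=P_k\IH^d(M_t)$ as subspaces of a single vector space. A section of a
sheaf whose germ at $s$ is zero vanishes near $s$. Combined with Artin
vanishing, this gives $P(s)\subseteq P(t)$ for general $t$ close to $s$.
The annihilators $P(t)^\perp$ are steps of the perverse Leray filtration
with compact supports, so the same reasoning gives
$P(s)^\perp\subseteq P(t)^\perp$. Therefore $P(s)=P(t)$.

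\subsection{Relation to earlier work}\label{earlier}$\;$

Theorem \ref{main} was proved as evidence for the $P=W$ conjecture of
\cite{dhm}. It also follows from $P=W$ in the cases where that much deeper
statement is known, e.g.\ \cite{ms,hmms}. The recent work \cite{su} on
$P=W$ for reductive groups quotes the criterion of \cite{dcm} as an input.

The proof in \cite{dcm} takes place over a curve. It uses vanishing cycles
and a study of constituents along Cartier divisors to show that perverse
truncation commutes with restriction to the special fiber. It then uses
the decomposition theorem to show that the direct images of the
truncations are locally constant. This method is developed further in
\cite{dc21}, which treats singular cohomology as well. The commutation
with restriction can also be deduced from the relative perverse
$\mathfrak t$-structure of Hansen and Scholze \cite[Theorem 1.9]{hs},
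which rests on nearby cycles.

We need neither of these two intermediate statements, and we work directly
over a base of any dimension. The sheaf-theoretic inputs are Artin
vanishing, Verdier duality and the homotopy lemma for contracting
$\Gm$-actions. The geometric inputs, recalled in \S\ref{dolb}, are
Simpson's results and the topological invariance of intersection
cohomology. If $S$ is singular, we first replace it with a resolution.

Some of the ingredients have appeared before. Over a curve, the inclusion
$P(s)\subseteq P(t)$ says that specialization is a filtered map, a fact
noted in \cite[\S3]{dcm} and studied in \cite{dc21}. The contraction lemma
is classical \cite{spr,ks}, and it is applied to moduli of Higgs bundles in
\cite{dc18,fhz}. What we have not found in the literature is the
observation that compact supports supply the opposite inclusion, so that
semicontinuity alone proves the theorem.

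\subsection{Outline}$\;$

\S\ref{notation} fixes conventions and states three standard facts.
\S\ref{semi} proves semicontinuity, and \S\ref{dual} deduces the criterion.
\S\ref{hitchin} checks its two hypotheses for the Hitchin morphism. For
completeness, \S\ref{compl} recovers the abstract criterion
\cite[Theorem 3.2.1]{dcm}, whose hypotheses are phrased in terms of
vanishing cycles; that subsection is not used elsewhere.

\section{Notation}\label{notation}

\subsection{Conventions}$\;$

Varieties are separated $\mathbb C$-schemes of finite type, and we use
their complex points with the classical topology. We write $D(Y)$ for the
bounded derived category of algebraically constructible sheaves of
$\Bbbk$-vector spaces, $\DD$ for Verdier duality, and
$(\pD^{\leq k},\pD^{>k})$ for the middle perversity
$\mathfrak t$-structure. Thus $K\in\pD^{\leq k}$ if and only if
$\dim{\rm supp}\,\mathcal H^jK\leq k-j$ for all $j$. The functors
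$f_*,f_!$ are derived.

The perverse filtration is
\[
P_kH^d(Y,K)={\rm Im}\big(H^d(Y,\ptd kK)\to H^d(Y,K)\big)
={\rm Ker}\big(H^d(Y,K)\to H^d(Y,\ptg kK)\big),
\]
and likewise for $H^d_c$. If $f:X\to Y$ is proper, then taking $K=f_*F$
gives the perverse Leray filtrations on $H^d(X,F)$ and $H^d_c(X,F)$.

Let $v:Y\to S$ be a morphism and let $K\in D(Y)$. We write $K_s$ for the
restriction of $K$ to $Y_s$, with no shift. There are natural maps
\begin{equation}\label{bc}
(R^dv_!K)_s\longrightarrow H^d_c(Y_s,K_s),\qquad
(R^dv_*K)_s\longrightarrow H^d(Y_s,K_s).
\end{equation}
If $\alpha$ is a local section of either sheaf, then $\alpha(s)$ denotes
the image of its germ. The first map is always bijective. We say that $K$
\emph{satisfies base change} if the second is bijective for all $d$ and
$s$.

\subsection{Three standard facts}$\;$

\begin{fact}\label{artin} {\rm ({\bf Artin vanishing})}
If $i:Z\to Y$ is the zero locus of a regular function, then $i^*$ sends
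$\pD^{>k}(Y)$ into $\pD^{>k-1}(Z)$.
\end{fact}

Indeed, the complementary open embedding $j$ is affine, so $j_!$ is
$\mathfrak t$-exact \cite[Cor.~4.1.3]{bbd}. Now use the triangle
$K\to i_*i^*K\to j_!j^*K[1]\rightsquigarrow$.

\begin{fact}\label{verdier} {\rm ({\bf Duality})}
Let $f:X\to Y$ be proper and let $F\in D(X)$. Under the perfect pairing
between the finite-dimensional spaces $H^d(X,F)$ and $H^{-d}_c(X,\DD F)$,
we have
\[
\big(P_kH^d(X,F)\big)^\perp=P_{-k-1}H^{-d}_c(X,\DD F).
\]
\end{fact}

Indeed, $\DD$ commutes with $f_*$ and turns $K\to\ptg kK$ into
$\ptd{-k-1}\DD K\to\DD K$. The annihilator of the kernel of a linear map is
the image of its transpose.

We call a $\Gm$-variety $Y$ over $S$ a \emph{cone} if, locally on $S$, it
is a closed invariant subvariety of $\mathbb C^N\times S$, where $\Gm$ acts
trivially on $S$ and with weights $w_1,\dots,w_N>0$ on $\mathbb C^N$. A
complex $K$ on a $\Gm$-variety $Y$ is \emph{weakly equivariant} if
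$a^*K\cong p^*K$, where $a,p:\Gm\times Y\to Y$ are the action and the
projection.

\begin{fact}\label{contr} {\rm ({\bf Contraction})}
A weakly equivariant complex $K$ on a cone $v:Y\to S$ satisfies base
change.
\end{fact}

To see this, extend $K$ by zero to $\mathbb C^N\times S$. The homeomorphism
$z_i\mapsto z_i|z_i|^{1/w_i-1}$ turns the action of
$\mathbb R_{>0}\subseteq\Gm$ into scalar multiplication, and the cohomology
sheaves of $K$ become constant along open rays. For such a complex on a
real vector bundle, the direct image to the base maps isomorphically to
the restriction to the zero section \cite[Prop.~3.7.5]{ks}. Applying this
over $S$ and over $\{s\}$, we find that both $(R^dv_*K)_s$ and
$H^d(Y_s,K_s)$ restrict isomorphically to $(\mathcal H^dK)_{(0,s)}$.

\section{Perverse filtration and duality}\label{general}

In this section $S$ is nonsingular and connected, of dimension $m$, and
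$v:Y\to S$ is a morphism.

\subsection{Semicontinuity of the perverse filtration}\label{semi}$\;$

\begin{lm}\label{sc} {\rm ({\bf Semicontinuity})}
Let $K\in D(Y)$ and $k\in\mathbb Z$. There is a Zariski-dense open subset
$S^o\subseteq S$ such that the following hold for every $s\in S$.
\begin{enumerate}
\item If $\alpha$ is a section of $R^dv_!K$ near $s$ with
$\alpha(s)\in P_k$, then $\alpha(t)\in P_k$ for all $t\in S^o$ close enough
to $s$.
\item The same is true for $R^dv_*K$, provided that $\ptg{k+m}K$ satisfies
base change.
\end{enumerate}
\end{lm}

\begin{proof}
Set $T=\ptd{k+m}K$ and $Q=\ptg{k+m}K$. Every point $s\in S$ is locally cut
out by $m$ regular functions, so $m$ applications of Fact \ref{artin} give
$Q_s\in\pD^{>k}(Y_s)$. The composite $\ptd k(K_s)\to K_s\to Q_s$ is
therefore zero, whence
\begin{equation}\label{incl}
P_kH^d(Y_s,K_s)\subseteq
{\rm Ker}\big(H^d(Y_s,K_s)\to H^d(Y_s,Q_s)\big),
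\quad\mbox{and likewise for $H^d_c$.}
\end{equation}

The supports of the finitely many nonzero sheaves $\mathcal H^jT$ have
dimension at most $k+m-j$. Choose $S^o$ so that their nonempty fibers over
$S^o$ have dimension at most $k-j$. For $t\in S^o$ we then have
$T_t\in\pD^{\leq k}(Y_t)$, so that $T_t\to K_t\to Q_t\rightsquigarrow$ is
the truncation triangle of $K_t$. Thus (\ref{incl}) is an equality at the
points of $S^o$.

Let $\bar\alpha$ be the image of $\alpha$ in $R^dv_!Q$ in case (1), and in
$R^dv_*Q$ in case (2). By (\ref{incl}), $\bar\alpha(s)=0$. In both cases
the map (\ref{bc}) for $Q$ is bijective, so the germ of $\bar\alpha$ at $s$
is zero. Hence $\bar\alpha(t)=0$ for all $t$ near $s$. For $t\in S^o$, this
means that $\alpha(t)\in P_k$.
\end{proof}

\subsection{From semicontinuity to local constancy}\label{dual}$\;$

\begin{tm}\label{crit}
Let $f:X\to Y$ be proper, let $\pi=v\circ f$, and let $F\in D(X)$. Suppose
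that:
\begin{enumerate}
\item[(a)] $S$ is covered by open balls $U$, each with a $U$-homeomorphism
$X_U\cong N\times U$ under which $F\cong{\rm pr}_N^*A$, for some variety $N$
and some $A\in D(N)$;
\item[(b)] the complexes $\ptg\bullet f_*F$ satisfy base change.
\end{enumerate}
Then the spaces $P_kH^d(X_s,F_s)$ are the stalks of a locally constant
subsheaf of $R^d\pi_*F$.
\end{tm}

\begin{proof}
Fix $k$, $d$ and a ball $U$ as in (a). Set $F'=(\DD F)[-2m]\in D(X)$. Since
$U$ is an oriented manifold of real dimension $2m$, we have
$F'\cong{\rm pr}_N^*\DD A$ over $U$. Therefore $R^d\pi_*F$ and
$R^{-d}\pi_!F'$ are constant on $U$, with values the dual vector spaces
\[
H=H^d(N,A),\qquad H'=H^{-d}_c(N,\DD A).
\]
For $t\in U$, the trivialization identifies $(X_t,F_t,F'_t)$ with
$(N,A,\DD A)$. The morphism $f_t$ thus defines subspaces
\[
P(t)=P_kH^d(X_t,F_t)\subseteq H,\qquad
P'(t)=P_{-k-1}H^{-d}_c(X_t,F'_t)\subseteq H'.
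\]
Verdier duality depends only on the underlying topological space, so
Fact \ref{verdier} gives $P'(t)=P(t)^\perp$ for one and the same pairing
between $H$ and $H'$.

As $f$ is proper, $f_*=f_!$ commutes with restriction to fibers. We may
thus apply Lemma \ref{sc}(2) to $(f_*F,k)$ and Lemma \ref{sc}(1) to
$(f_*F',-k-1)$, with a common open set $S^o$. Given $s\in U$, let $\alpha$
run through a basis of $P(s)$ and a basis of $P'(s)$, viewed as constant
sections. We obtain an open neighborhood $U_s\subseteq U$ of $s$ such that
\[
P(s)\subseteq P(t)\quad\mbox{and}\quad P(s)^\perp\subseteq P(t)^\perp
\qquad\mbox{for all }t\in U_s\cap S^o.
\]
Hence $P(s)=P(t)$ for these $t$. Finally, let $s'$ be any point of $U_s$.
Since $S^o$ is dense, there is a point $t\in U_s\cap U_{s'}\cap S^o$, and
then $P(s')=P(t)=P(s)$.
\end{proof}

\subsection{Complement: hypotheses on vanishing cycles}\label{compl}$\;$

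The reader interested in Theorems \ref{main} and \ref{spec} may go directly
to \S\ref{hitchin}. Here we recover \cite[Theorem 3.2.1]{dcm}. The first two
paragraphs of the proof of Lemma \ref{sc} take the place of
\cite[\S3.1]{dcm}; the remaining steps follow that paper.

Let $m=1$, fix $s\in S$, and let $i$ denote the inclusion of a fiber over
$s$. We use the following properties of the nearby and vanishing cycle
functors at $s$; see \cite[XIII]{sga7} and
\cite[\S8.6, Cor.~10.3.13]{ks}. The functors $\psi[-1]$ and $\phi$ are
$\mathfrak t$-exact and commute with proper direct images. There are
natural maps $i^*\to\psi\to i^![2]$, whose cones are shifts of $\phi$ and
which are compatible with the base change maps for arbitrary direct
images. We call their composite $\nu$. A complex is \emph{lisse} if its
cohomology sheaves are locally constant.

\begin{pr}\label{old}
Let $f:X\to Y$ be proper, let $F\in D(X)$ satisfy $\phi F=0$, and set
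$K=f_*F$. Suppose that {\rm (i)} $v$ is proper, or {\rm (ii)} all
$v_*\ptd\bullet K$ are lisse, or {\rm (iii)} $F$ is semisimple and $v_*K$ is
lisse. Let $\Delta$ be a disk around $s$ whose other points are general, and
let $t\in\Delta\setminus\{s\}$. Then specialization is defined and is an
isomorphism of filtered complexes
$(R\Gamma(X_s,F_s),P)\to(R\Gamma(X_t,F_t),P)$.
\end{pr}

\begin{proof}
Let $T=\ptd{k+1}K$; only finitely many $k$ matter. ``General'' refers to a
Zariski-dense open set over which each $v_*T$ is lisse and commutes with
base change, and over which $T_t=\ptd k(K_t)$, as in Lemma \ref{sc}. We have
$\phi T=\ptd{k+1}f_*\phi F=0$. Hence $T_s\cong\psi T\in\pD^{\leq k}$, and the
proof of Lemma \ref{sc} gives $T_s=\ptd k(K_s)$ as well.

Next, $\phi v_*T=0$; equivalently, $v_*T$ is lisse on $\Delta$. In case (i)
this holds because $\phi v_*T=v_*\phi T$. In case (ii) it is assumed. In case
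(iii), $K$ is a direct sum of shifted simple perverse sheaves by the
decomposition theorem (see \cite{dc16}), so $v_*T$ is a summand of $v_*K$.

Thus $\nu_T$ and $\nu_{v_*T}$ are invertible. The latter is the composite
\[
i^*v_*T\longrightarrow v_*i^*T\xrightarrow{\;v_*\nu_T\;}
v_*i^!T[2]=i^!v_*T[2],
\]
so the first arrow is invertible too. It follows that both restrictions
\[
R\Gamma(Y_s,\ptd k(K_s))\longleftarrow R\Gamma(Y_\Delta,T)
\longrightarrow R\Gamma(Y_t,\ptd k(K_t))
\]
are isomorphisms. They are compatible as $k$ varies, which proves the claim.
\end{proof}

\section{The Hitchin morphism in families}\label{hitchin}

\subsection{The Dolbeault moduli space and its intersection complex}
\label{dolb}$\;$

We return to the notation of \S\ref{statement}, and write $\pi:M\to S$ for
the structural morphism. The following is all that we use about Higgs
bundles.

\begin{fact}\label{simpson} {\rm ({\bf Simpson})}
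\begin{enumerate}
\item The map $\pi$ is topologically locally trivial.
\item The Hitchin base $\V$ is a cone over $S$. The morphism $h:M\to\V$ is
proper, and it is equivariant for the $\Gm$-action that rescales Higgs
fields.
\end{enumerate}
\end{fact}

For (1), $M$ is homeomorphic over $S$ to the relative Betti moduli space,
which is locally a product \cite[Lemma 6.2, Theorem 9.11, Lemma 9.14]{si}.
For (2), see \cite[\S\S6, 9]{si} and the account for general $G$ in
\cite{dc18}. Recall that $\V$ represents the sections of
$\bigoplus_i{\rm Sym}^{e_i}\Omega^1_{\mo/S}$ along the fibers, where the
$e_i>0$ are the degrees of the basic invariant polynomials of $G$. Locally
on $S$, the $i$-th factor is the kernel of a map of trivial vector bundles,
and $\Gm$ acts on it with weight $e_i$. So $\V$ is a cone in our sense.

For a complex analytic space $Z$, let $Z^n$ be the union of its irreducible
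components of dimension $n$. We set $\IC_Z=\bigoplus_n\IC_{Z^n}$, where each
intersection complex is normalized to be $\Bbbk$ in degree $0$ on the
nonsingular locus, and $\IH^d(Z)=H^d(Z,\IC_Z)$. With this normalization,
$\IC$ commutes with smooth pull-back. The proof below applies to each
summand separately, so other conventions for the shifts are covered as well.

\begin{fact}\label{gm} {\rm ({\bf Topological invariance})}
A homeomorphism $g:Z\to W$ of complex analytic spaces induces a canonical
isomorphism $\IC_Z\cong g^*\IC_W$.
\end{fact}

Pure-dimensional spaces are pseudomanifolds, and for them this is the
theorem of Goresky and MacPherson \cite[\S4.1]{gm}. It remains to see that
$g(Z^n)=W^n$. By the density of nonsingular points and the invariance of
dimension, $Z^n$ is the closure of the set of points of $Z$ having an open
neighborhood homeomorphic to $\mathbb R^{2n}$, and this description is
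topological. (The use of manifold points here is a suggestion of
G. Williamson recorded in \cite[\S4.1]{dcm}.)

\subsection{Proof of Theorems \ref{main} and \ref{spec}}$\;$

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $S$ is nonsingular. We check the hypotheses of
Theorem \ref{crit} for $f=h$ and $F=\IC_M$.

(a) Choose a topological trivialization $M_U\cong M_s\times U$ over a ball
$U$. By Fact \ref{gm}, it identifies $F$ with
$\IC_{M_s\times U}={\rm pr}^*\IC_{M_s}$. For $t\in U$, the induced
homeomorphism $M_t\cong M_s$ then identifies $F_t$ with $\IC_{M_t}$. So (a)
holds, and over $U$ the sheaf $R^d\pi_*F$ is the local system
$\IH^d_D(\mo/S,G)$.

(b) The action and the projection are smooth, so
$a^*F\cong\IC_{\Gm\times M}\cong p^*F$. By proper base change, $h_*F$ is weakly
equivariant. So are its perverse truncations, because $a^*[1]$ and $p^*[1]$
are $\mathfrak t$-exact \cite[4.2.4]{bbd}. Now Fact \ref{contr} gives (b).

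This proves the theorem for nonsingular $S$. In general, resolution of
singularities provides a proper surjection $q:S'\to S$ with $S'$
nonsingular. Both parts of Fact \ref{simpson} are preserved by pull-back
along $q$, so the theorem holds over each component of $S'$. On an open set
$U\subseteq S$ that trivializes $\pi$, regard $s\mapsto P_k\IH^d(M_s)$ as a map
to the discrete set of subspaces of a fixed vector space. Its composite with
$q^{-1}(U)\to U$ is continuous. A proper surjection is a topological
quotient map, so the map itself is continuous, that is, locally constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
By step (a) above, the sheaves $R^d\pi_*\IC_M$ are locally constant, with
stalks $\IH^d(M_s)$. Since $\Delta$ is contractible, the Leray spectral
sequence shows that $\IH^d(M_\Delta)$ restricts isomorphically to each of
these stalks. Specialization is therefore parallel transport in $\Delta$,
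and by Theorem \ref{main} it identifies the filtrations. The last assertion
follows from Theorem \ref{main} and the connectedness of $S$.
\end{proof}

\begin{rmk}\label{variants}
Since we used only the properties in Fact \ref{simpson}, the proofs apply
unchanged to the twisted moduli spaces for $GL_n$, $SL_n$ and $PGL_n$ in
\cite[Remark 1.1.3]{dcm}. They also apply with $F=\Bbbk_M$, which gives both
theorems for singular cohomology; for $\Bbbk=\mathbb Q$, compare
\cite{dc21}.
\end{rmk}

\end{document}
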